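\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\finstoch}{\mathsf{FinStoch}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\newterm}[1]{\textbf{#1}}

\title{Private Names and the Uncomputability of\\ Theory-Independent Bounds in Networks}
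\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a network of independent sources can perform in a nonlocal game when the physical theory is an arbitrary semicartesian category containing finite probability.
For a single source, this value is given by a linear program.
We prove that there is a fixed network on which no algorithm approximates it to a prescribed precision.
If the network may vary, then it is undecidable whether the value is close to $0$ or close to $1$.
In particular, nonfanout inflation has no computable rate of convergence.
The proof combines a Gaussian theory of private names, which cannot be copied, with the undecidability of subgroup tests.
\end{abstract}

\tableofcontents

\section{Introduction}

In a network, independent sources distribute systems to groups of parties, and each party turns an input and the systems it receives into an output.
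Which correlations can arise depends on the physical theory.
Henson, Lal and Pusey~\cite{hlp} proposed to consider all theories at once.
The resulting \newterm{theory-independent bounds} express what follows from no-signalling and independence alone~\cite{gisin}, and they underlie the proof that quantum correlations require $N$-partite resources for every $N$~\cite{cwr}.
The main tool for deriving them is \emph{nonfanout inflation}~\cite{wsf}, in which replicas of the devices are rewired into larger networks.

Inflation produces a decreasing sequence of upper bounds, but it does not say when to stop.
Gisin et al.~\cite{gisin} ask whether their constraints are complete, how to treat other networks, and whether every correlation obeying all such constraints occurs in an explicit theory.
Behind these questions lies a quantitative one, which to our knowledge has been open: \emph{can the best theory-independent bound be computed to any given precision?}

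The known cases suggest that it can.
For one source, the bound is a linear program over the no-signalling polytope.
For classical sources, the correlations form a semialgebraic set~\cite{rgw}, and classical inflation converges at an explicit rate~\cite{nw}.
For networks in which two parties share at most one source, Beigi and Renou~\cite{br} characterize the theory-independent covariance matrices by a semidefinite program.
Quantum values are uncomputable already for one source~\cite{mipre}, but this hardness disappears once all theories are allowed.
Massar~\cite{massar} has shown that it is undecidable whether given states and effects generate a consistent theory, which is an exact question about one prescribed theory.

Our main result is that \newterm{there is a fixed network on which no algorithm approximates theory-independent bounds} (Theorem~\ref{thm:main}).
This applies to linear Bell functionals, so it remains true if all parties are given shared randomness.

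The method has parallels in the work of Fritz, Gonda, Houghton-Larsen, Lorenzin, Perrone and Stein~\cite{dilations}.
They describe information flow by dilations in semicartesian categories, where copying need not be possible.
They also read the privacy equation for fresh names~\cite{sabok} as a statement about dilations: a name can leave no trace in a marginal and still control a joint distribution.
Our construction has analogues of both features.
Our sources emit fresh names that cannot be copied, and two parties are correlated only if \emph{all} the names they have in common agree.
Such a correlation detects whether a rewired network has closed certain short cycles.
It is consistent exactly when a family of Laplacians has a spectral gap, and we link this gap to the halting problem through the subgroup tests of Bowen, Chapman, Lubotzky and Vidick~\cite{al1,al2}.

\subsection{Summary of the paper}

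\begin{itemize}
\item Section~\ref{sec:background} defines operational theories, networks and games.
\item Section~\ref{sec:inflation} shows that every consistent family of distributions on inflations generates an operational theory (Proposition~\ref{prop:theory}).
\item Section~\ref{sec:rules} turns subgroup tests into local rules for graphs of degree at most $20$.
Either these rules have a perfect finite solution, or all finite partial solutions have a uniform spectral gap (Proposition~\ref{prop:gap} and Corollary~\ref{cor:spectral}).
\item Section~\ref{sec:main} constructs the network and the game and proves Theorem~\ref{thm:main}.
Corollary~\ref{cor:constant} amplifies the gap, and Corollaries~\ref{cor:rate} and~\ref{cor:explicit} give the consequences for inflation and for explicit theories.
\end{itemize}

\subsubsection*{Prerequisites for reading}

We use symmetric monoidal categories, Gaussian vectors and covering spaces at an elementary level.
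The one deep external input is Theorem~\ref{thm:al}, and only its statement is needed.

\subsection{Operational theories, networks, and games}\label{sec:background}

A symmetric monoidal category is \newterm{semicartesian} if its unit $I$ is terminal, so that every object has a unique discard morphism $\del$.
A \newterm{dilation} of a state $I\to A$ is a state $I\to A\otimes E$ from which it is recovered by discarding $E$.
We write $\finstoch$ for the category of finite sets and stochastic matrices.

\begin{definition}\label{def:theory}
An \newterm{operational theory} is a semicartesian category that contains $\finstoch$ as a full symmetric monoidal subcategory.
\end{definition}

Quantum channels between finite-dimensional C*-algebras form an example.

\begin{definition}
A \newterm{network} $\cN$ consists of a finite set of \newterm{parties} and a family of nonempty sets of parties, called \newterm{sources}.
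Given finite nonempty input sets $X_i$ and output sets $B_i$, a stochastic matrix $P\colon\prod_i X_i\to\prod_i B_i$ is \newterm{compatible} with $\cN$ if, in some operational theory, it is obtained by wiring together morphisms
\[
\psi_\sigma\colon I\to\bigotimes_{i\in\sigma}Q_{\sigma,i},
\qquad
m_i\colon X_i\otimes\bigotimes_{\sigma\ni i}Q_{\sigma,i}\to B_i ,
\]
one for each source $\sigma$ and one for each party $i$.
\end{definition}

\begin{definition}
A \newterm{game} $\cG$ on $\cN$ consists of input sets, output sets and a finite list of \newterm{tests}.
A test is a tuple of inputs together with a set of accepted tuples of outputs.
The \newterm{value} $\val(\cG)$ is the supremum, over all compatible $P$, of the probability of passing a uniformly random test.
\end{definition}

The probability of passing is linear in $P$, so shared randomness does not increase the value.

\section{Inflations and the theories they generate}\label{sec:inflation}

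We describe inflations in terms of names, thinking of each replica of a source as generating a fresh name and handing it to its recipients.

\begin{definition}
An \newterm{inflation} of $\cN$ is a finite set $H$ of \newterm{copies}.
Each copy $p$ has a party $i(p)$, an input in $X_{i(p)}$, and a \newterm{$\sigma$-name} for every source $\sigma\ni i(p)$.
Two distinct copies of the same party never have the same $\sigma$-name.
\end{definition}

Only equalities between names of the same source matter.
The last condition says that a system cannot be copied.
Every subset of an inflation is an inflation.
For a tuple of inputs $x$, the network itself is an inflation $\cN_x$, with one copy of each party and one name for each source.

\begin{definition}
A \newterm{consistent family} assigns to every inflation $H$ a probability distribution $\mu_H$ on $\prod_{p\in H}B_{i(p)}$ such that:
\begin{enumerate}[label=(F\arabic*)]
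\item $\mu_H$ is invariant under isomorphisms of inflations.
\item For $H'\subseteq H$, the marginal of $\mu_H$ on $H'$ is $\mu_{H'}$.
\item If $H$ splits into two parts with no name in common, then $\mu_H$ is the product of their distributions.
\end{enumerate}
\end{definition}

These are the conditions of~\cite{gisin,cwr}, stated for subnetworks.
The following equivalence is asserted in~\cite{cwr}.
We give a proof for Definition~\ref{def:theory}, using the standard quotient by operational equivalence~\cite{cdp}.

\begin{proposition}\label{prop:theory}
For a stochastic matrix $P$, the following are equivalent:
\begin{enumerate}
\item $P$ is compatible with $\cN$.
\item There is a consistent family with $\mu_{\cN_x}=P(\,\cdot\mid x)$ for all $x$.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill
\begin{itemize}
\item[(i)$\Rightarrow$(ii):]
Given $H$, use one replica of $\psi_\sigma$ for each $\sigma$-name and one replica of $m_{i(p)}$ for each copy $p$, supplied with its input.
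Connect them as the names prescribe and discard the unused systems.
The composite is a state on a finite set, and hence a distribution $\mu_H$.
Conditions (F1) and (F3) follow from the symmetric monoidal structure, and (F2) from the terminality of $I$.

\item[(ii)$\Rightarrow$(i):]
Take the free symmetric monoidal category on objects $Q_{\sigma,i}$, states $\psi_\sigma$, effects $\del\colon Q_{\sigma,i}\to I$, and effects $e_{i,x,b}\colon\bigotimes_{\sigma\ni i}Q_{\sigma,i}\to I$ for $x\in X_i$ and $b\in B_i$.
A closed diagram determines an inflation $H$ with a tuple of outputs $b$, and we give it the weight $\mu_H(b)$.
Extend weights linearly to formal nonnegative combinations of diagrams.

Identify two combinations $f,g\colon\Gamma\to\Gamma'$ if $t\circ(f\otimes\id_E)\circ s$ and $t\circ(g\otimes\id_E)\circ s$ have equal weight for all $E$ and all diagrams $s\colon I\to\Gamma\otimes E$ and $t\colon\Gamma'\otimes E\to I$.
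This is the operational form of dilational equality~\cite[Section~4.1]{dilations}.
It is a congruence for sums, composition and tensor products, since any further diagram can be absorbed into $s$ and $t$.
By (F3), each closed diagram is identified with its weight, so the scalars are the nonnegative reals.

Now form a category whose objects are pairs $(\Gamma,X)$ with $X$ a finite set.
A morphism $(\Gamma,X)\to(\Gamma',Y)$ is a matrix of equivalence classes $f(y|x)\colon\Gamma\to\Gamma'$ with
\[
\sum_{y\in Y}\del\circ f(y|x)=\del\qquad\text{for all }x\in X,
\]
where $\del$ discards every wire.
Matrix multiplication and Kronecker products make this category symmetric monoidal.
The displayed condition makes its unit terminal, and the full subcategory on the objects $(I,X)$ is $\finstoch$.
Each $\psi_\sigma$ is a morphism because the empty inflation has weight one.
Each matrix $m_i(b|x)=e_{i,x,b}$ is a morphism by (F2).
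Wiring these together gives $P$. \qedhere
\end{itemize}
\end{proof}

The proposition permits correlations that appear only when a cycle of the network is closed.
Here is a simple instance, which is not needed later.

\begin{example}[A private correlation in the triangle]
Let three parties share one source per pair.
Each source fires with probability $t=1/20$, and a party outputs $1$ if one of its sources fires.
Call this distribution $P_0$, and put
\[
P(b_1,b_2,b_3)=P_0(b_1,b_2,b_3)-(-1)^{b_1+b_2+b_3}\,t(1-t)^2 .
\]
Then $P\geq0$, and the added term vanishes in every proper marginal.
We thus get a consistent family by using $P$ on each component that is a closed triangle, and the classical model on every other component.
Since $P(1,1,1)^2\geq t^2(1-t)^4>(2t)^3$, this compatible distribution violates the Finner inequality $P(1,1,1)^2\leq\prod_iP(b_i=1)$.
That inequality was conjectured to hold in all no-signalling theories~\cite{finner}, and evidence against this was given in~\cite{girardin}.
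The freedom in the three-party term was noted in~\cite{gisin}.
\end{example}

For $k$ at least the number of parties, let $\val_k(\cG)$ be the maximal probability of passing over families that are defined and consistent on inflations with at most $k$ copies.

\begin{lemma}\label{lem:upper}
The numbers $\val_k(\cG)$ are computable from $k$ and $\cG$, and they decrease to $\val(\cG)$.
\end{lemma}

\begin{proof}
Up to isomorphism there are finitely many inflations with at most $k$ copies.
So $\val_k(\cG)$ is the maximum of a linear function on an explicit compact semialgebraic set, and quantifier elimination computes it.
A diagonal subsequence of maximizers converges to a consistent family, and Proposition~\ref{prop:theory} applies.
\end{proof}

\section{Subgroup tests as local rules}\label{sec:rules}

\subsection{Subgroup tests}

Let $F_S$ be the free group on a finite set $S$, let $W\subseteq F_S$ be finite, and let $\cA$ be a family of subsets of $W$.
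A point $x$ of a right $F_S$-set \newterm{passes} if $\{w\in W\mid xw=x\}\in\cA$.

\begin{theorem}[Bowen, Chapman, Lubotzky and Vidick~\cite{al1,al2}]\label{thm:al}
There is an algorithm that, given a Turing machine $M$, computes $S$, $W$, $\cA$ and a rational $\lambda\in(0,1]$ such that:
\begin{enumerate}
\item If $M$ halts, then there is a nonempty finite $F_S$-set all of whose points pass.
\item If $M$ does not halt, then in every nonempty finite $F_S$-set, at least a fraction $\lambda$ of the points do not pass.
\end{enumerate}
\end{theorem}

This is the reduction from tailored games to subgroup tests in~\cite{al1}, combined with the main theorem of~\cite{al2}.
There, a test is a distribution over finitely many challenges, each a predicate on which words from a finite list fix a point.
To get the form above, let $W$ be the union of the lists, and let $\cA$ consist of the sets accepted by every challenge of positive probability.

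For the rest of the paper, fix $M$ and the associated data.
All our constructions are effective and do not depend on whether $M$ halts.

\subsection{A complex of bounded degree}

Put $\Delta=20$.
Paths in graphs may repeat vertices.
Fundamental groups and coverings refer to the complex obtained by filling in all triangles.
Thus two paths are homotopic if they differ by \emph{elementary moves}, each of which inserts or deletes a backtrack or the boundary of a triangle.

\begin{lemma}\label{lem:complex}
One can compute a graph $T$ of maximum degree at most $\Delta$, with distinguished vertices $o_w$ for $w\in W$, such that:
\begin{enumerate}
\item The graph $T_0$ obtained by deleting all $o_w$ is connected, and it has a vertex $v_0$ with loops $\omega_s$, $s\in S$, that freely generate $\pi_1(T_0,v_0)\cong F_S$.
\item The neighbours of $o_w$ form an induced $8$-cycle $\partial_w$ in $T_0$, and these cycles are pairwise disjoint.
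\item There is a path $\kappa_w$ in $T_0$ from $v_0$ to $\partial_w$ such that the loop $\kappa_w\partial_w\kappa_w^{-1}$ represents $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be a line with $|S|$ vertices and an unfilled $4$-cycle attached at each of them, and let $u_0$ be a vertex of the line.
Then $R$ is bipartite, has degree at most four, and has fundamental group $F_S$.
Represent each $w$ by a loop at $u_0$ of even length $k_w\geq2$.
Choose pairwise disjoint integer intervals $[t_w,t_w+k_w]\subseteq[0,L]$, and regard the second coordinate of the square complex $R\times[0,L]$ as time.

For each $w$, start at $(u_0,t_w)$, alternate the steps of its loop with unit steps forward in time, and then return along $\{u_0\}\times[t_w,t_w+k_w]$.
This closed path has length $3k_w$ and visits no vertex more than twice.
Along it, attach one end of a cylinder made of $3k_w$ squares.
To the free end, attach a row of $3k_w/2-1$ squares along its boundary.
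Call the last square of this row $o_w$.

The result is a regular cell complex in which each cell is incident to at most $20$ others.
The worst case is a vertex of $R\times[0,L]$, which lies in at most $8$ edges and $12$ squares.
Remove the interiors of the $o_w$.
Each row then collapses onto its boundary, starting from the inner side of $o_w$, and each cylinder collapses onto $R\times[0,L]$.
Hence the remaining complex has fundamental group $F_S$, and the suitably oriented boundary of $o_w$ is freely homotopic to $w$.

Let $T$ have the cells as vertices, with two cells adjacent if one is a face of the other.
Filling in its triangles gives the barycentric subdivision, so all three claims follow.
The paths $\omega_s$ and $\kappa_w$ can be read off from the construction.
\end{proof}

\subsection{Labels and configurations}

We now encode the test by labels.
A vertex over $o_w$ will certify that a lift of $\partial_w$ closes, and a change of colour will certify that it does not.
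Let $r\geq 8$ be at least the length of every path $\kappa_w\partial_w$, and write $1$ for a path of length zero.

\begin{definition}
A \newterm{label over} a vertex $v$ of $T_0$ is a function
\[
a\colon\{\text{paths in $T_0$ of length at most $r$ starting at $v$}\}\to\{1,\dots,\Delta^9\}.
\]
For $v=v_0$, we require in addition that
\begin{equation}\label{eq:allowed}
\{w\in W\mid a(\kappa_w\partial_w)=a(\kappa_w)\}\in\cA .
\end{equation}
A label over a vertex of $\partial_w$ is \newterm{marked} if $a(\partial_w)=a(1)$, where the cycle is started at that vertex.
Over each $o_w$ there is a single label.
\end{definition}

Labels $a,a'$ over the start and end of an edge $e$ of $T_0$ are \newterm{matching} if $a(e\omega)=a'(\omega)$ for all paths $\omega$ of length less than $r$, and likewise in the reverse direction.
The label over $o_w$ matches every marked label over $\partial_w$.
No other labels match.

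The \newterm{directions} of a label over $v\in T_0$ are the neighbours of $v$ in $T_0$, together with $o_w$ if $v\in\partial_w$ and the label is marked.
The directions of the label over $o_w$ are the eight vertices of $\partial_w$.
Write $d(a)$ for the number of directions, so that $1\leq d(a)\leq\Delta$.

\begin{definition}
A \newterm{configuration} is a finite simple graph $U$ with a label $a_p$ on each vertex $p$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item Adjacent vertices have matching labels.
\item No vertex has two neighbours over the same vertex of $T$.
\item Every path of length three over the boundary of a triangle of $T$ is closed.
\end{enumerate}
The \newterm{defect} of $p$ is $d(a_p)-\deg(p)\geq0$.
A nonempty configuration is \newterm{perfect} if all defects vanish and every path of length two over two different sides of a triangle has adjacent endpoints.
\end{definition}

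An induced subgraph of a configuration is again a configuration.

\begin{proposition}\label{prop:gap}
One can compute a rational $h\in(0,1]$ such that:
\begin{enumerate}
\item If $M$ halts, then there is a perfect configuration.
\item If $M$ does not halt, then the defects of every configuration $U$ sum to at least $h|U|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $w$, find by search a sequence of elementary moves in $T_0$ from $\kappa_w\partial_w\kappa_w^{-1}$ to the product of loops $\omega_s^{\pm1}$ that spells $w$.
Choose $r'$ larger than $r+2$, than $\operatorname{diam}T_0+1$, and than the length of every path in these sequences.
In a configuration, a ball of radius $r'$ has at most $K=\Delta^{r'+1}$ vertices.
Put $h=\lambda/(2K^2)$.
\begin{enumerate}
\item Take a finite $F_S$-set all of whose points pass, and let $Y_0\to T_0$ be the covering with this fibre over $v_0$.
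Colour $Y_0$ greedily with $\Delta^9$ colours so that distinct vertices at distance at most $8$ get different colours.
Label $y\in Y_0$ by the function that sends a path to the colour at the end of its lift from $y$.
Adjacent labels then match.
The label of a vertex over $\partial_w$ is marked exactly when the lift of $\partial_w$ from it closes.
So \eqref{eq:allowed} holds because every point passes.

For each closed lift of $\partial_w$, add a vertex over $o_w$ adjacent to its eight vertices.
The resulting graph $Y$ satisfies (C1) and (C2) and has no defects.
Paths of length two over a triangle of $T_0$ have adjacent endpoints because $Y_0$ is a covering.
Over a triangle containing $o_w$, such a path lies in the cone on one closed lift, so the same holds.
Together with (C2), this gives (C3).

\item Suppose that the defects of $U$ sum to less than $h|U|$.
Call a vertex \emph{good} if all vertices within distance $r'$ have defect zero.
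Fewer than $Kh|U|\leq|U|/2$ vertices are not good.
Let $\Omega$ be the set of vertices over $v_0$.
Every good vertex is within distance $r'$ of $\Omega$, so $|\Omega|\geq|U|/(2K)>0$.
The fraction of points of $\Omega$ that are not good is thus less than $2K^2h=\lambda$.

By (C2), a path has at most one lift from a given vertex.
Lifting $\omega_s$ therefore defines a partial injection of $\Omega$, whose inverse is given by lifting $\omega_s^{-1}$.
Extending these to permutations makes $\Omega$ an $F_S$-set.
We show that every good $x\in\Omega$ passes, which contradicts Theorem~\ref{thm:al}.

Fix $w$.
Let $y$ be the end of the lift of $\kappa_w$ from $x$, and let $y'$ be the end of the lift of $\partial_w$ from $y$.
All paths in the sequence chosen for $w$ lift from $x$, and by (C2) and (C3) the lifts have the same endpoint.
Hence $xw=x$ if and only if $y'=y$.
Since labels match along lifts,
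\[
a_x(\kappa_w)=a_y(1),\qquad a_x(\kappa_w\partial_w)=a_y(\partial_w)=a_{y'}(1).
\]
If these two colours differ, then $y'\neq y$.
If they agree, then $a_y$ is marked, so $y$ has a neighbour over $o_w$.
That vertex has eight neighbours, and (C3) shows that they form the lift of $\partial_w$ from $y$.
Thus $y'=y$.
The set of words in $W$ that fix $x$ is therefore the set in \eqref{eq:allowed}, and $x$ passes. \qedhere
\end{enumerate}
\end{proof}

For a configuration $U$, let $L_U$ be the symmetric matrix with diagonal entries $d(a_p)$, entries $-1$ on the edges, and zeros elsewhere.
Put
\[
\gamma=\frac{h^2}{2\Delta}.
\]
The next step is the usual proof of the discrete Cheeger inequality~\cite{dodziuk}.

\begin{corollary}\label{cor:spectral}
If $M$ does not halt, then $L_U-\gamma\,\id$ is positive semidefinite for every configuration $U$.
\end{corollary}

\begin{proof}
Let $f\colon U\to\mathbb{R}$.
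Add one extra vertex on which $f$ vanishes, joined to each $p$ by as many edges as the defect of $p$.
Summing over all edges, we have $\langle f,L_Uf\rangle=\sum(f(p)-f(p'))^2$.
For $t\geq0$, the set $\{f^2>t\}$ induces a configuration whose total defect is the number of edges leaving it.
Integrating Proposition~\ref{prop:gap}(ii) over $t$ and applying Cauchy--Schwarz gives
\[
h\|f\|^2\leq\sum\bigl|f(p)^2-f(p')^2\bigr|
\leq\langle f,L_Uf\rangle^{1/2}\,\bigl(2\Delta\|f\|^2\bigr)^{1/2}. \qedhere
\]
\end{proof}

\section{Uncomputability of theory-independent values}\label{sec:main}

\begin{theorem}\label{thm:main}
There are a network $\cN$ and an algorithm with the following property.
Given a Turing machine $M$ and a rational $\rho\in(0,1)$, the algorithm computes a game $\cG$ on $\cN$ and a rational $\delta\in(0,1]$, the latter depending only on $M$, such that
\[
M\text{ halts}\ \implies\ \val(\cG)\leq1-\delta,
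\qquad
M\text{ does not halt}\ \implies\ \val(\cG)\geq1-\rho\delta .
\]
In particular, no algorithm approximates the value of a given game on $\cN$ to a given precision.
\end{theorem}

The two implications are Propositions~\ref{prop:low} and~\ref{prop:high} below.

\subsection{The network}

The parties of $\cN$ are the pairs $(c,G)$, where $c\in\{1,\dots,\Delta^2+1\}$ and $G$ is a graph on a nonempty set of numbers in this range other than $c$.
We call $c$ the \emph{number} of the party.
Two parties are \newterm{adjacent} if the number of each is a vertex of the graph of the other.
Every party is adjacent to at least one other.
There are two kinds of sources:
\begin{itemize}
\item all pairs of adjacent parties;
\item all triples of pairwise adjacent parties such that, in the graph of each, the numbers of the other two are joined by an edge.
\end{itemize}
This network does not depend on $M$.

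Number the vertices of $T$ greedily with $\Delta^2+1$ numbers, so that distinct vertices at distance at most two get different numbers.
Let $\varphi(v)$ be the party given by the number of $v$ and the graph induced on the numbers of its neighbours.
Three properties follow directly:
\begin{enumerate}[label=(N\arabic*)]
\item $\varphi$ maps edges and triangles of $T$ to sources.
\item $\varphi$ is injective on each vertex together with its neighbours.
\item If $u\neq u'$ are neighbours of $v$ and $\{\varphi(u),\varphi(v),\varphi(u')\}$ is a source, then $u$ and $u'$ are adjacent.
\end{enumerate}
A label over $v$ \newterm{belongs to} the party $\varphi(v)$.

\subsection{The game}

The game asks the parties to imitate Gaussian variables with covariance matrix $L_U-\gamma\,\id$.
We first discretize these variables.
Put $\eta=\gamma/(8\Delta)$, and let $\Phi$ be the standard normal distribution function.
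For a label $a$ and a centred Gaussian $g$ of variance $d(a)-\gamma$, the variable
\[
[g]=\bigl\lfloor q\,\Phi\bigl(g/\sqrt{d(a)-\gamma}\bigr)\bigr\rfloor
\]
is uniform on $\Z_q=\{0,\dots,q-1\}$.
Step functions on finer and finer quantile intervals approximate $g$ in $L^2$.
So we can compute an integer $q\geq2$ and functions $f_a\colon\Z_q\to\mathbb{Q}$ with $\|f_a([g])-g\|_2<\eta/11$ for all labels $a$.
Since $\|g\|_2<5$, this gives
\begin{equation}\label{eq:moments}
\bigl|\E f_a([g])\bigr|\leq\eta,\qquad
\E f_a([g])^2\leq d(a)-\gamma+\eta,\qquad
\E f_a([g])f_{a'}([g'])\leq\E gg'+\eta ,
\end{equation}
where $g'$ is a second such variable, for the label $a'$.
Let $C\geq1$ be a rational bound for all $|f_a|$.

The inputs of a party $i$ are the labels belonging to it, a blank symbol $\star$, and the pairs $(j,\beta)$ with $j$ adjacent to $i$ and $\beta\in\{0,1\}$.
Every party has outputs in $\Z_q^n$, where $n$ is chosen below.
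Write $\mathbf{1}=(1,\dots,1)$.
There are two kinds of tests, and parties not mentioned in a test receive $\star$.
\begin{itemize}
\item \newterm{Covariance tests}, one for each pair of matching labels $a,a'$.
The parties $i,j$ to which they belong receive $a$ and $a'$.
The test accepts if
\[
\frac1n\sum_{k=1}^nf_a(b_i^k)\,f_{a'}(b_j^k)\leq-1+2\eta .
\]
\item \newterm{Randomness tests}, one for each label $a$ and each $\alpha,\beta\in\{0,1\}$.
The party $i$ to which $a$ belongs receives $a$ if $\alpha=0$, and $\star$ if $\alpha=1$.
Every party $j$ adjacent to $i$ receives $(i,\beta)$.
The test accepts if
\begin{equation}\label{eq:box}
b_i-\sum_{j\text{ adjacent to }i}b_j=\alpha\beta\,\mathbf{1}\quad\text{in }\Z_q^n .
\end{equation}
\end{itemize}
Equation~\eqref{eq:box} describes the modular no-signalling box of~\cite{boxes}, with one side shared among the neighbours of $i$.
Its purpose is to exclude biased outputs.

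The number $\tau$ of tests does not depend on $n$.
We complete the definition of $\cG$ by setting
\[
\varepsilon=\frac{\eta}{4qC^2},\qquad
\delta=\frac{\varepsilon}{\tau},\qquad
n=\Bigl\lceil\frac{C^4}{\eta^2\rho\delta}\Bigr\rceil .
\]

\subsection{A Gaussian theory of private names}

\begin{definition}
Two copies of adjacent parties in an inflation are \newterm{linked} if they have the same $\sigma$-name for every source $\sigma$ containing both parties.
\end{definition}

A copy of $i$ is linked to at most one copy of each adjacent party $j$, since only one copy of $j$ can have its $\{i,j\}$-name.
For an inflation $H$, let $U(H)$ be the graph on the copies whose inputs are labels, with an edge between linked copies whose labels match.

\begin{lemma}\label{lem:config}
$U(H)$ is a configuration.
\end{lemma}

\begin{proof}
Condition (C1) holds by definition.
Two neighbours over the same vertex of $T$ are copies of the same party, which gives (C2).
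Consider a path of length three over the boundary of a triangle.
By (N1), this triangle maps to a source $\sigma$, and all copies on the path have the same $\sigma$-name.
Its endpoints are copies of the same party, so they coincide.
\end{proof}

\begin{proposition}\label{prop:high}
If $M$ does not halt, then $\val(\cG)\geq1-\rho\delta$.
\end{proposition}

\begin{proof}
We construct a consistent family.
In an inflation $H$, a \emph{box} consists of a copy $p$ of a party $i$, whose input is a label or $\star$, together with one copy linked to $p$ of every party adjacent to $i$, all with the same input $(i,\beta)$.
Distinct boxes are disjoint.
Moreover, $p$ has no neighbour in $U(H)$, since its linked copies are all in the box.
Define $\mu_H$ as follows.
\begin{enumerate}
\item By Lemma~\ref{lem:config} and Corollary~\ref{cor:spectral}, there is a centred Gaussian vector on $U(H)$ with covariance matrix $L_{U(H)}-\gamma\,\id$.
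Take $n$ independent samples $g^1,\dots,g^n$, and let $p\in U(H)$ output $([g_p^1],\dots,[g_p^n])$.
\item Copies with input $\star$ output independent uniform values.
\item In each box, choose the outputs of the copies other than $p$ uniformly among the solutions of \eqref{eq:box}, with $\alpha=0$ if $p$ has a label and $\alpha=1$ otherwise.
\item All remaining copies output independent uniform values.
\end{enumerate}
Condition (F1) is clear.
Condition (F3) holds because edges of $U(H)$ and boxes only join linked copies.

For (F2), note that each entry of the covariance matrix depends only on the copies that index it.
So deleting a copy marginalizes the Gaussian vector.
In a box, the output of $p$ is uniform and independent of all other outputs in (i) and (ii).
Each box is therefore an independent block, uniform on the solutions of \eqref{eq:box}.
Deleting any of its members leaves the others independent and uniform, as prescribed for the smaller inflation.
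Deleting a copy neither creates a box nor affects a box not containing it.
This proves (F2).

By Proposition~\ref{prop:theory}, the family comes from an operational theory.
In $\cN_x$, all adjacent parties are linked, so the randomness tests pass with certainty.
In a covariance test, the two Gaussians have covariance $-1$.
The $n$ summands are then independent, bounded by $C^2$, and of mean at most $-1+\eta$ by \eqref{eq:moments}.
By Chebyshev's inequality, the test fails with probability at most $C^4/(n\eta^2)\leq\rho\delta$.
\end{proof}

\begin{remark}
Both parallels with~\cite{dilations} appear in Lemma~\ref{lem:config}.
Condition (C2) holds because names cannot be copied.
Condition (C3) also uses privacy: if a single one of the names shared by two linked copies is replaced by a fresh one, then their Gaussians become independent.
Without (C3), the graphs $U(H)$ would not see the $2$-cells of Lemma~\ref{lem:complex}.
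\end{remark}

\subsection{The halting case}

A correlation between copies that share only some of their names cannot be observed in $\cN$.
We therefore need an inflation in which such pairs do not occur.

\begin{lemma}\label{lem:perfect}
Let $Y$ be a perfect configuration.
Then there is an inflation on the vertices of $Y$, with their labels as inputs, in which adjacent vertices are linked and nonadjacent vertices have no name in common.
\end{lemma}

\begin{proof}
Make each vertex a copy of the party to which its label belongs.
For a source $\sigma$, let the $\sigma$-names be the connected components of the subgraph induced on the copies of parties in $\sigma$.
Adjacent vertices are then linked.

We claim that these components are cliques.
Let $p,p',p''$ be a path in one of them with $p\neq p''$.
By (C2) and (N2), its three parties are distinct, so they make up $\sigma$.
By (N3), the path lies over a triangle of $T$.
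Since $Y$ is perfect, $p$ and $p''$ are adjacent, which proves the claim.
Thus distinct copies with a common name are adjacent, and in particular they are copies of different parties.
\end{proof}

The contradiction now comes from the nonnegativity of a variance on this inflation, as in the covariance method of Beigi and Renou~\cite{br}.

\begin{proposition}\label{prop:low}
If $M$ halts, then $\val(\cG)\leq1-\delta$.
\end{proposition}

\begin{proof}
It suffices to show that no consistent family fails every test with probability at most $\varepsilon$.
Suppose that $\mu$ does.

Fix a label $a$ belonging to $i$.
Let $\nu_0$ and $\nu_1$ be the laws of $b_i$ on inputs $a$ and $\star$.
Let $\zeta_\beta$ be the law of the sum in \eqref{eq:box} on inputs $(i,\beta)$.
These are well defined by (F1) and (F2).
By the four randomness tests, consecutive laws in the list
\[
\nu_0,\quad\zeta_0,\quad\nu_1,\quad\zeta_1+\mathbf{1},\quad\nu_0+\mathbf{1}
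\]
are within $\varepsilon$ in total variation, where $+\mathbf{1}$ denotes translation.
Thus $\nu_0$ is within $4\varepsilon$ of its translate.
Averaging over $q$ successive translates shows that each coordinate of $b_i$ is within $2q\varepsilon$ of uniform.

By Proposition~\ref{prop:gap}(i), there is a perfect configuration $Y$.
Apply $\mu$ to the inflation of Lemma~\ref{lem:perfect}, and put $\xi_p^k=f_{a_p}(b_p^k)$.
The previous paragraph, \eqref{eq:moments} and the choice of $\varepsilon$ give
\[
|\E\xi_p^k|\leq2\eta,\qquad\operatorname{Var}\xi_p^k\leq d(a_p)-\gamma+2\eta .
\]
Nonadjacent vertices have independent outputs by (F2) and (F3).
Adjacent vertices $p,p'$ are linked, so their outputs have the same joint law as in the covariance test for $a_p,a_{p'}$.
Hence
\[
\frac1n\sum_k\operatorname{Cov}(\xi_p^k,\xi_{p'}^k)
\leq-1+2\eta+\varepsilon(C^2+1)+4\eta^2\leq-1+4\eta .
\]
Each $p$ has exactly $d(a_p)$ neighbours.
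Therefore
\[
0\leq\frac1n\sum_k\operatorname{Var}\Bigl(\sum_{p\in Y}\xi_p^k\Bigr)
\leq\sum_{p\in Y}\bigl(d(a_p)-\gamma+2\eta+d(a_p)(-1+4\eta)\bigr)
\leq|Y|\,(5\Delta\eta-\gamma)<0,
\]
which is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequences}

If the network is part of the input, then the gap can be made as large as we like.

\begin{corollary}\label{cor:constant}
Fix a rational $\theta\in(0,1/2)$.
Given a network and a game whose value is either at most $\theta$ or at least $1-\theta$, it is undecidable which is the case.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\rho=\theta^2/2$, and put $k=\lceil1/(\theta\delta)\rceil$.
On the disjoint union of $k$ replicas of $\cN$, play $k$ independent instances of $\cG$ and accept if all of them pass.
By Proposition~\ref{prop:theory} and (F3), the compatible matrices are exactly the products of compatible ones, so the value is $\val(\cG)^k$.
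This is at most $1/(1+k\delta)\leq\theta$ if $M$ halts, and at least $1-k\rho\delta\geq1-\theta$ otherwise.
\end{proof}

In contrast to classical inflation~\cite{nw}, the nonfanout hierarchy has no effective error bound.

\begin{corollary}\label{cor:rate}
No algorithm computes, from a game $\cG$ on $\cN$ and a rational $\theta>0$, a level $k$ with $\val_k(\cG)\leq\val(\cG)+\theta$.
\end{corollary}

\begin{proof}
Together with Lemma~\ref{lem:upper}, such an algorithm would approximate $\val(\cG)$.
\end{proof}

Finally, we return to the question of explicit theories raised in~\cite{gisin}.
Call a class of matrices compatible with $\cN$ \newterm{enumerable} if an algorithm lists its members for any given input and output sets, each by a program that computes its entries to any precision.
Finite-dimensional quantum strategies with algebraic entries form such a class.
So do the computable matrices whose compatibility is provable in a fixed sound and effectively axiomatized formal system.

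\begin{corollary}\label{cor:explicit}
For every enumerable class, there is a game on $\cN$ whose value is strictly larger than the supremum of the passing probability over that class.
\end{corollary}

\begin{proof}
Otherwise the enumeration gives computable lower bounds converging to $\val(\cG)$ for every game.
Running them alongside the upper bounds of Lemma~\ref{lem:upper} would approximate the value.
\end{proof}

Thus every correlation that obeys all inflation constraints occurs in some theory, by Proposition~\ref{prop:theory}, but no effective list of such correlations is dense.
Our network is very large, and on this single network the gap $\delta$ depends on the instance.
This leaves two questions.

\begin{question}
Can the value be approximated on networks in which two parties share at most one source, such as the triangle?
\end{question}

\begin{question}
Does Corollary~\ref{cor:constant} hold on a single fixed network?
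\end{question}

\end{document}
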